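\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Beyond the Continuum Threshold: How Many Vortices Can a\\
Quasi-Two-Dimensional Bose-Einstein Condensate Hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The particle model for co-rotating vortices in a trapped Bose-Einstein
condensate has a formal continuum limit. That limit predicts a radial vortex
density and a largest number $N_*$ of vortices at a given rotation frequency.
We prove that the prediction is correct to leading order, and we find the exact
order of its error. Stable lattices exist for all $N\le N_*+\kappa M$, and every
equilibrium with $N>N_*+CM$ is unstable for the associated gradient dynamics.
Here $\kappa$ and $C$ are absolute constants and $M$ is explicit: it is of order
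$N_*^{1/3}$ in the mean-field scaling and of order $N_*^{1/2}$ at fixed
interaction strength. No symmetry or lattice structure is assumed. We also show
that the predicted density is the only possible mean-field limit of equilibria
that are spectrally stable for the conservative dynamics.
\end{abstract}

\maketitle

\section{Introduction}

Rigidly rotating vortex patterns are an old subject, ranging from Havelock's
analysis of polygons~\cite{havelock} to the catalog of Campbell and
Ziff~\cite{ziff}. Experiments in Bose-Einstein condensates (BECs) now follow
individual vortices in time, and their motion is well described by ordinary
differential equations~\cite{freilich,navarro}. These equations add to the
classical vortex interaction a precession about the trap center. The precession
speeds up toward the rim, so a pattern rotating at a given frequency can contain
only a limited number of vortices.

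Kolokolnikov, Kevrekidis and Carretero-Gonz\'alez~\cite{kkc} studied this model
for few and for many vortices. They proved that rings of seven or more vortices
are unstable; see Refs.~\cite{kilin,artemova} for later work on rings. For large
$N$, they adapted the coarse graining of Ref.~\cite{ckz} to derive a radial
density, which exists only for $N\le N_*$, with $N_*$ given in Eq.~(\ref{NM})
below. They also asked whether other stable large-$N$ limits are possible. Xie,
Kevrekidis and Kolokolnikov~\cite{xkk} compared $N_*$ (their Eq.~(56)), and its
analog for a refined model, with simulations. Both derivations are formal and
assume a radial density. More recently, Garc\'ia-Azpeitia and Hudson~\cite{gah}
showed that smooth equilibrium curves of a related continuum energy are never
local minimizers.

Rigorous results on the discrete problem come from the theory of the Coulomb
gas. Energy minimizers lie in the support of the equilibrium
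measure~\cite{saff,hm}, are equidistributed at small scales~\cite{aoc,rns}, and
obey sharp density bounds~\cite{lry}. These theorems rely on global minimality.
They do not apply to an arbitrary stable equilibrium, and they do not address
$N>N_*$, where the continuum density no longer exists.

We treat all configurations at finite $N$ and approach the threshold from both
sides.
\begin{itemize}
\item We construct stable lattices that exceed the continuum threshold. The
excess is of the order of the number $M$ of vortices that fit in the outermost
row of the lattice.
\item We show that no stable configuration exceeds the threshold by more than a
constant times $M$. The main tool is a sampling inequality that follows from the
sign of the Hessian alone.
\end{itemize}

Section~\ref{sec:setup} introduces the model and states the main theorem, whose
two halves are proved in Secs.~\ref{sec:exist} and~\ref{sec:upper}.
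Section~\ref{sec:cont} identifies the large-$N$ limit of spectrally stable
equilibria, and Sec.~\ref{sec:conc} lists what remains open. One technical
estimate is proved in the Appendix.

\section{Theoretical Setup}
\label{sec:setup}

The vortex positions $Z_j$ are distinct points of the unit disc and obey
\begin{equation}
\dot Z_j=if(|Z_j|)Z_j+ic\sum_{k\ne j}\frac{Z_j-Z_k}{|Z_j-Z_k|^2},
\qquad f(r)=\frac{a}{1-r^2},\qquad a,c>0. \label{bec}
\end{equation}
The relative equilibria $Z_j=e^{i\omega t}x_j$ are the equilibria of the
aggregation equation
\begin{equation}
\dot x_j=\bigl(f(|x_j|)-\omega\bigr)x_j+c\sum_{k\ne j}\frac{x_j-x_k}{|x_j-x_k|^2}.
\label{aggr}
\end{equation}
We call an equilibrium \emph{stable} if the (symmetric) Jacobian of
Eq.~(\ref{aggr}) has no positive eigenvalue, and \emph{unstable} otherwise. We
call it \emph{spectrally stable} if the Jacobian of Eq.~(\ref{bec}) in the
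rotating frame has only imaginary eigenvalues. Stability implies spectral
stability (cf.\ Ref.~\cite{kkc}). Indeed, the linearized vortex flow conserves
the Hessian form, so this form vanishes on any eigenvector with $\Re\lambda\ne0$.
If the form is semidefinite, the eigenvector lies in its kernel, which forces
$\lambda=0$.

If $N\ge2$ and $x_j$ is an outermost vortex of an equilibrium, then
\begin{equation}
\bigl(\omega-f(|x_j|)\bigr)|x_j|^2=c\sum_{k\ne j}\Re\frac{x_j}{x_j-x_k}
\ge\frac{c(N-1)}2 . \label{outer}
\end{equation}
We therefore take $\omega>a$ and define
\begin{equation}
b=\sqrt{a/\omega},\qquad N_*=\frac{(\sqrt\omega-\sqrt a)^2}{c},\qquad
M=\min\bigl\{(N_*/b)^{1/3},\,N_*^{1/2}\bigr\}. \label{NM}
\end{equation}
The condition $N\le N_*$ is the continuum threshold
$\omega\ge\omega_c=(\sqrt a+\sqrt{cN})^2$ of Ref.~\cite{kkc}. The left side of
Eq.~(\ref{outer}) is at most $cN_*$. Hence every equilibrium has $N\le2N_*+1$,
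and regular polygons exist throughout this range. Our main result shows where
stability ends.

\begin{theorem}\label{thm:main}
There are absolute constants $\kappa,C>0$ such that the following holds for all
$a,c>0$ and $\omega>a$ with $N_*\ge1$.

(i) For every $N\le N_*+\kappa M$ there is a stable equilibrium with $N$
vortices. It belongs to a compact set of local energy minimizers, and this set
is Lyapunov stable for Eq.~(\ref{aggr}) and for Eq.~(\ref{bec}) in the rotating
frame.

(ii) If $N>N_*+CM$, every equilibrium with $N$ vortices is unstable.
\end{theorem}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.
Constants are absolute unless stated otherwise.

Two regimes are of special interest. Suppose first that $a$ and $cN$ are fixed,
and let $\omega_N$ be the infimum of the frequencies that admit a stable
$N$-vortex equilibrium. For $\omega\le\omega_c$ and $N\le2N_*+1$ we have
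$M\asymp N^{1/3}$ and $N-N_*\asymp N(\omega_c-\omega)$, so for large $N$
\[
\omega_c-\omega_N\asymp N^{-2/3},
\]
with constants depending on $a$ and $cN$. Suppose instead that $a$ and $c$ are
fixed and $\omega\to\infty$. Then $b\asymp N_*^{-1/2}$, and the largest stable
lattice has an excess of order $\sqrt{N_*}$. The effect is already visible for
few vortices. For $a=1$ and $c=0.1$, the ring criterion of Ref.~\cite{kkc} gives
a stable pentagon for all $\omega>2.32$, whereas $\omega_c\approx2.91$.

For the proofs we put $x_j=\sqrt{1-b}\,z_j$ and $v=1-|z|^2$, and define
\[
g(|z|)=\frac{(\omega-f(|x|))|x|^2}{c}=N_*\Bigl(1-\frac{v^2}{b+(1-b)v}\Bigr),
\qquad V(z)=-\int_{|z|}^1\frac{g(r)}r\,dr .
\]
After a change of time unit, Eq.~(\ref{aggr}) is the gradient flow of
\[
E=\sum_jV(z_j)-\sum_{j<k}\log|z_j-z_k|,
\]
and Eq.~(\ref{bec}) in the rotating frame is the Hamiltonian flow of $E$. With
$\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, let
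\[
W=2\partial V=\frac gz=N_*\bar z\Bigl(1+\frac{bv}{b+(1-b)v}\Bigr),\qquad
\rho=\frac{\bar\partial W}{\pi}=\frac{N_*}{\pi}\,
\frac{v\,(2b+(1-b)v)}{(b+(1-b)v)^2}.
\]
The function $\rho$ is the continuum density of Ref.~\cite{kkc} in the new
variable. It is positive for $|z|<1$ and negative for $|z|>1$. Its integral over
$|z|<r$ is $g(r)$, and $g(1)=N_*$. The equilibrium equations are
\begin{equation}
W(z_j)=\sum_{k\ne j}\frac1{z_j-z_k}. \label{eq}
\end{equation}
The Hessian of $E$ in the direction $h\in\mathbb C^N$ is $h^*Dh+\Re(h^TSh)$,
where
\begin{equation}
D=\operatorname{diag}\bigl(\pi\rho(z_j)\bigr),\qquad
S_{jk}=-\frac1{(z_j-z_k)^2}\ \ (j\ne k),\qquad
S_{jj}=\partial W(z_j)-\sum_{k\ne j}S_{jk}. \label{hess}
\end{equation}

Call $Y=1-|z|$ the \emph{depth} of a point of the unit disc, and set
$n(Y)=N_*Y^3/(b+Y)$. Since $v\asymp Y$ and $b+(1-b)v\asymp b+Y$, the formulas
above and their derivatives give
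\begin{equation}
\rho\asymp\frac{n(Y)}{Y^2},\qquad N_*-g\asymp\frac{n(Y)}Y,\qquad
|\nabla^k\rho|\le C_k\frac{n(Y)}{Y^{k+2}},\qquad
|\nabla^3W|\lesssim\frac{n(Y)}{Y^4}. \label{prof}
\end{equation}
So $n(Y)$ is the order of the continuum mass of a disc of radius comparable to
$Y$ at depth $Y$. Put $\ell=1/M\le1$. The function $n(Y)/Y^2$ increases,
$n(Y)/Y^3$ decreases, and $1/2\le n(\ell)\le1$. Therefore
\begin{equation}
R^2/2\le n(R\ell)\le R^3\quad(R\ge1). \label{growth}
\end{equation}
Thus $\ell$ is the natural lattice spacing at the edge. Note also that
$M^2\le N_*\le M^3$.

\section{Overfilled lattices}
\label{sec:exist}

We minimize $E$ with a hard wall at $|z|=1$ and show that no vortex touches the
wall. For $N<N_*+1$ this is the classical confinement of weighted Fekete
points~\cite{saff,hm}. The use of Lagrange interpolation at such points is also
standard~\cite{saff,aoc}.

\textbf{Proof of Theorem~\ref{thm:main}(i).} Let $N\le N_*+\kappa M$, and let
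$z_1,\dots,z_N$ minimize $E$ over the closed unit disc. We claim that all
$|z_j|<1$ if $\kappa$ is small enough. Granting this, the minimizers form a
compact set of stable equilibria. The sublevel sets of $E$ in the closed disc
shrink to this set, so they eventually avoid the wall and are invariant under
both flows. This gives Lyapunov stability.

Put $m=N-1$ and $L_j(z)=\prod_{k\ne j}(z-z_k)/(z_j-z_k)$. Moving the $j$th
vortex cannot lower $E$, so
\begin{equation}
|L_j(z)|e^{-V(z)}\le e^{-V(z_j)}\qquad(|z|\le1). \label{lag}
\end{equation}
By Lagrange interpolation, every polynomial $q$ of degree at most $m$ satisfies
\begin{equation}
|q(z)|e^{-V(z)}\le\sum_j|q(z_j)|e^{-V(z_j)}\qquad(|z|\le1). \label{interp}
\end{equation}

Suppose the claim fails along a sequence of parameters with $\kappa\to0$. After
rotating and relabeling, $z_1=1$.

\emph{Step 1: a vortex on the wall is isolated.} Equality holds in
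Eq.~(\ref{lag}) for $j=1$ at $z=1$, where $V=0$. Taking tangential and radial
derivatives shows that $L_1'(1)$ is real and at least $g(1)=N_*$. The function
$F(z)=L_1(z)/z^m$ is holomorphic for $0<|z|\le\infty$, and $F(1)=1$. By the
maximum principle $|F|\le1$ for $|z|\ge1$, so $F'(1)=L_1'(1)-m\le0$. Hence
\[
0\le-F'(1)\le m-N_*\le\kappa M-1 .
\]
In particular $\ell\le\kappa\to0$.

For $|z|=e^{-t}\le1$, Eq.~(\ref{lag}) gives $|F(z)|\le e^{\Phi(t)}$, where
\[
\Phi(t)=V(e^{-t})+mt,\qquad \Phi(0)=0,\qquad
\Phi'(t)=(m-N_*)+\bigl(N_*-g(e^{-t})\bigr)\ge0 .
\]
Let $R\ge1$. By Eqs.~(\ref{prof}) and~(\ref{growth}), $\Phi'\lesssim R^2/\ell$
for $t\le R\ell$. They also give $\Phi'\ge10/\ell$ for $t\ge C_1\ell$, if $C_1$
is a large absolute constant and $\ell$ is small. Therefore
\begin{equation}
\Phi(t)\lesssim R^3\quad(t\le R\ell),\qquad\quad
\Phi(t)\ge10t/\ell-10C_1\quad(t\ge0). \label{Phi}
\end{equation}

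The entire functions $w\mapsto F(e^{\ell w})$ are thus locally uniformly
bounded. Any limit $F_\infty$ has $F_\infty(0)=1$, $F_\infty'(0)=0$, and
$|F_\infty|\le1$ for $\Re w\ge0$. If it were not constant, it would equal
$1+\alpha w^p+\cdots$ with $\alpha\ne0$ and $p\ge2$, and its modulus would exceed
one somewhere in that half-plane. So $F(e^{\ell w})\to1$ locally uniformly. The
other nonzero $z_j$ are zeros of $F$, and hence
\[
|z_j-1|\ge R_0\ell\quad(j\ge2),\qquad\text{with }R_0\to\infty .
\]

\emph{Step 2: counting.} For $R\ge1$, at most $CR^3$ vortices lie within distance
$R\ell$ of $1$. For $R\le1/(4\ell)$ this follows from Jensen's formula for $F$ on
the disc $|z-1|\le2R\ell$, together with Eq.~(\ref{Phi}). For larger $R$ it
follows from $N\le2M^3$.

\emph{Step 3: contradiction.} Let $J=\lceil M\rceil\le2/\ell$ and
\[
q(z)=M(z-1)\,z^{m-5J}\Bigl(\frac{1+z+\dots+z^{J-1}}{J}\Bigr)^5 .
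\]
This is a polynomial of degree at most $m$, since $m\ge M^2\ge5J$ for large $M$.
For $|z|=e^{-t}\le1$, Eq.~(\ref{Phi}) gives
$|z|^{m-5J}e^{-V}=e^{5Jt-\Phi(t)}\lesssim1$. The fraction has modulus at most
$2\ell/|z-1|$. So $|q|e^{-V}\lesssim(\ell/|z-1|)^4$ on the disc, and $q(z_1)=0$.
Summing over dyadic annuli and using Steps 1 and 2, the right side of
Eq.~(\ref{interp}) is $O(1/R_0)$, which tends to zero. At $z=e^{i\ell}$ the left
side tends to $(2\sin\frac12)^5>0$. This contradiction proves the claim.
$\blacksquare$

\section{Instability beyond the threshold}
\label{sec:upper}

We begin with a density bound for every stable equilibrium. Its leading constant
is one, which is what makes it usable at the threshold.

\begin{theorem}\label{thm:sieve}
A stable equilibrium has $|z_j|\le1$ for all $j$. For every real
$\zeta\in H^2(\mathbb R^2)$ and every $\eta>0$, it satisfies
\begin{equation}
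\sum_j\frac{\zeta(z_j)^2}{\rho(z_j)+(4\pi\eta^2)^{-1}}
\le\int(\zeta-\eta^2\Delta\zeta)^2\,dA . \label{sieve}
\end{equation}
\end{theorem}

\textbf{Proof.} Replacing $h$ by $e^{i\theta}h$ in the Hessian gives
$|h^TSh|\le h^*Dh$. In particular $\rho(z_j)\ge0$, so $|z_j|\le1$. By
polarization,
\begin{equation}
|h^TS\tilde h|\le\tfrac12\bigl(h^*Dh+\tilde h^*D\tilde h\bigr). \label{polar}
\end{equation}
Let $G_t(z)=e^{-|z|^2/4t}/(4\pi t)$, whose Fourier transform is $e^{-t|\xi|^2}$.
Write $\xi=\xi_1+i\xi_2$ and $\xi\cdot z=\Re(\bar\xi z)$. From
$z^2G_t=16t^2\bar\partial^2G_t$ we get
\[
z^2G_t(z)=-\frac{t^2}{\pi^2}\int\xi^2e^{-t|\xi|^2}e^{i\xi\cdot z}\,dA(\xi),
\qquad
\frac{t^2}{\pi^2}\int|\xi|^2e^{-t|\xi|^2}\,dA(\xi)=\frac1\pi .
\]
For real numbers $\phi_j$, apply Eq.~(\ref{polar}) to
$h_j=\phi_je^{i\xi\cdot z_j}$ and $\tilde h_j=\phi_je^{-i\xi\cdot z_j}$, and
integrate against the first of these weights. The factor $(z_j-z_k)^2$ removes
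the unknown diagonal of $S$ and cancels the off-diagonal singularity. We obtain
\[
\sum_{j\ne k}G_t(z_j-z_k)\phi_j\phi_k\le\sum_j\rho(z_j)\phi_j^2 .
\]
Add the diagonal terms $\phi_j^2/(4\pi t)$, put $t=\eta^2s$, and integrate
against $se^{-s}ds$ over $s>0$. The averaged kernel has Fourier transform
$(1+\eta^2|\xi|^2)^{-2}$. With $\beta=(4\pi\eta^2)^{-1}$, this gives
\[
\Bigl\|(1-\eta^2\Delta)^{-1}\sum_j\phi_j\delta_{z_j}\Bigr\|_2^2
\le\sum_j\bigl(\rho(z_j)+\beta\bigr)\phi_j^2 .
\]
By the Cauchy--Schwarz inequality, $(\sum_j\phi_j\zeta(z_j))^2$ is at most the
right side times $\|(1-\eta^2\Delta)\zeta\|_2^2$. Now take
$\phi_j=\zeta(z_j)/(\rho(z_j)+\beta)$. $\blacksquare$

For the rest of this section we fix a stable equilibrium and write
\[
\mu=\sum_j\delta_{z_j},\qquad\sigma=\mu-\rho\,dA .
\]
Taking $\zeta$ to be a bump function shows that any disc $B$ of radius $\eta$
satisfies
\begin{equation}
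\mu(B)\lesssim1+\eta^2\sup_{B\cap\{|z|\le1\}}\rho . \label{count}
\end{equation}

We localize with a standard Whitney partition of the open unit disc. It consists
of centers $y_i$ at depths $Y_i$ and smooth real functions $\chi_i$ such that
$\sum_i\chi_i^2=1$, the support of $\chi_i$ lies in the disc of radius $Y_i/10$
about $y_i$, and $|\nabla^k\chi_i|\le C_kY_i^{-k}$. The discs of radius $Y_i/100$
about the $y_i$ are disjoint. Hence $O(1/Y)$ indices have $Y_i\in[Y,2Y]$. Set
\[
n_i=n(Y_i),\qquad e_i=\int\chi_i^2\,d\sigma .
\]
The number $e_i$ is the excess of vortices in the $i$th cell.

In the \emph{coordinates of cell $i$}, the origin is $y_i$ and the unit of length
is $Y_i/10$. The functions $W$ and $\rho$ are rescaled so that Eqs.~(\ref{eq})
and~(\ref{sieve}) and the relation $\bar\partial W=\pi\rho$ keep their form. Let
$B_r$ be the disc of radius $r$ about the origin in these coordinates. If
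$n=n_i\ge2$, Eqs.~(\ref{prof}) and~(\ref{count}) give
\begin{gather}
\rho\asymp n,\qquad|\nabla^k\rho|\le C_kn,\qquad|\nabla^3W|\lesssim n
\qquad\text{on }B_5, \label{loc1}\\
\mu\bigl(\{w:|w-z|\le s\}\bigr)\lesssim1+ns^2\quad(z\in B_4,\ s\le1),\qquad
\mu(B_R)\lesssim nR^3\quad(R\ge1). \label{loc2}
\end{gather}
The last bound uses $\rho\lesssim nR$ on $B_R$, which holds because $n(Y)/Y^3$
decreases and $n(Y)/Y^2$ increases.

Two cells are \emph{neighbors} if their discs $B_4$ meet. Each cell has boundedly
many neighbors, itself included, and neighbors have comparable $Y_i$ and $n_i$.
In the coordinates of a cell we put
\[
\eta=n^{-1/4},\qquad
\|u\|_\eta^2=\|u\|_2^2+\|\nabla u\|_2^2+\eta^2\|\nabla^2u\|_2^2 .
\]

\begin{lemma}\label{lem:crude}
If $n=n_i\ge2$, then $e_i\le C_0\sqrt n$ with an absolute constant $C_0$. If in
addition $e_i\ge-K\sqrt n$ for some $K\ge1$, then
\[
\Bigl|\int\chi_i^2u\,d\sigma\Bigr|\lesssim K\sqrt{n\log n}\,\|u\|_\eta
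\qquad\text{for all }u\in H^2(\mathbb R^2).
\]
\end{lemma}

\textbf{Proof.} Let $u$ be real with $\|u\|_\infty\le1$ and $\|u\|_\eta\le1$, and
take $\zeta=\chi_i\sqrt{(2+u)\rho}$. By Eq.~(\ref{loc1}) and the
Gagliardo--Nirenberg inequality
$\|\nabla u\|_4^2\lesssim\|u\|_\infty\|\nabla^2u\|_2$, we have
$\|\nabla\zeta\|_2^2\lesssim n$ and $\|\Delta\zeta\|_2^2\lesssim n\eta^{-2}$.
The right side of Eq.~(\ref{sieve}) equals
$\|\zeta\|_2^2+2\eta^2\|\nabla\zeta\|_2^2+\eta^4\|\Delta\zeta\|_2^2$, so it is at
most $\int\chi_i^2(2+u)\rho\,dA+Cn\eta^2$. Since $\rho\asymp n$ and
$\mu(B_1)\lesssim n$, the left side is at least
$\int\chi_i^2(2+u)\,d\mu-C\eta^{-2}$. Hence
\[
2e_i+\int\chi_i^2u\,d\sigma\le C\sqrt n .
\]
The choice $u=0$ proves the first claim. Under the extra hypothesis, using both
$u$ and $-u$ gives $|\int\chi_i^2u\,d\sigma|\lesssim K\sqrt n$. Finally,
$\int(1+|\xi|^2+\eta^2|\xi|^4)^{-1}dA(\xi)\lesssim\log n$, so
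$\|u\|_\infty\lesssim\sqrt{\log n}\,\|u\|_\eta$ for every $u$. The second claim
follows by homogeneity. $\blacksquare$

Summing the bound $e_i\le C_0\sqrt{n_i}$ over all cells would leave an error of
order $\sqrt{N_*}$ from the bulk. To reach $M$ we need an exponent below $1/3$.
The equilibrium equations provide one wherever vortices are not missing.

\begin{lemma}\label{lem:fine}
For every $K\ge1$ there are constants $n_0$ and $C_K$ with the following
property. If $n_i\ge n_0$ and every neighbor $l$ of $i$ has
$e_l\ge-K\sqrt{n_l}$, then $|e_i|\le C_K\,n_i^{1/4}\log n_i$.
\end{lemma}

The proof is in the Appendix. We take $n_0$ so large that all neighbors of such a
cell have $n_l\ge2$.

\textbf{Proof of Theorem~\ref{thm:main}(ii).} Let $I$ be the finite set of cells
with $n_i\ge2$. By Eq.~(\ref{growth}), cells in $I$ have $Y_i\ge\ell$, and all
other cells have $Y_i\le2\ell$. So $\sum_{i\in I}\chi_i^2=1$ at depths greater
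than $3\ell$. The layer of depths in $[0,3\ell]$ is covered by $O(M)$ discs of
radius $\ell$, on which $\rho\lesssim\ell^{-2}$. By Eq.~(\ref{count}), it
contains $O(M)$ vortices. As $\rho$ has total mass $N_*$ on the unit disc,
\[
N\le N_*+CM+\sum_{i\in I}e_i .
\]

Call $l\in I$ \emph{deficient} if $e_l<-K\sqrt{n_l}$. By Lemma~\ref{lem:crude},
the positive parts of the excesses of its neighbors in $I$ add up to at most
$C_2\sqrt{n_l}$, where $C_2\ge1$ does not depend on $K$. Fix $K=C_2$. Then the
deficient cells and their neighbors in $I$ together contribute at most zero to
the sum.

Each remaining cell of $I$ has $e_i\lesssim n_i^{3/10}$. This follows from
Lemma~\ref{lem:fine} if $n_i\ge n_0$, and from Lemma~\ref{lem:crude} otherwise.
There are $O(2^{-p}M)$ cells with $2^p\ell\le Y_i<2^{p+1}\ell$, and they have
$n_i\le2^{3(p+1)}$. Therefore
\[
\sum_{i\in I}e_i\lesssim\sum_{p\ge0}2^{-p}M\,2^{9p/10}\lesssim M .
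\]
Every stable equilibrium thus has $N\le N_*+CM$. $\blacksquare$

\section{Continuum limit}
\label{sec:cont}

For nonconstant $f$, spectral stability need not give a sign for the Hessian, so
Theorem~\ref{thm:sieve} is not available. Nevertheless, spectral stability alone
determines the leading order. The next theorem answers the question of
Ref.~\cite{kkc} about other stable large-$N$ limits, in the mean-field scaling at
fixed frequency.

\begin{theorem}\label{thm:limit}
Fix $\omega>a>0$. Consider any sequence of spectrally stable equilibria with
$N\to\infty$ and $cN\to\gamma\in(0,\infty)$. Then
$\omega\ge(\sqrt a+\sqrt\gamma)^2$, and
\[
c\sum_j\delta_{x_j}\ \rightharpoonup\
\frac1\pi\Bigl(\omega-\frac a{(1-|x|^2)^2}\Bigr)\mathbf 1_{\{|x|<R\}}\,dA ,
\]
where $R$ is the smallest positive root of $\omega=a/(1-R^2)+\gamma/R^2$.
\end{theorem}

The proof starts from the trace of the squared Jacobian, which Roberts used for
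the $n$-body problem~\cite{roberts}. It ends with a virial identity and a
rearrangement, in the spirit of the rigidity theorems for rotating vortex
patches~\cite{gpsy}.

\textbf{Proof.} Constants may now depend on $a$, $\omega$ and $\gamma$. By
Eq.~(\ref{outer}), $g>0$ at the outermost vortex, so all
$|z_j|^2<1+b<1/(1-b)$. The vortices thus stay in a fixed compact disc. Near this
disc, $\tilde W=W/N_*$, $\tilde g=g/N_*$ and $\tilde\rho=\rho/N_*$ are smooth and
independent of $N$.

The linearized vortex equation is $\dot h=-i(Dh+\bar S\bar h)$. Its matrix
$\mathcal B$, acting on $(h,\bar h)$, has
\[
\operatorname{tr}\mathcal B^2=2\sum_{j,k}|S_{jk}|^2-2\sum_jD_{jj}^2 .
\]
This trace is nonpositive when the spectrum is imaginary. Hence
\begin{equation}
\sum_{j\ne k}|z_j-z_k|^{-4}\le\pi^2\sum_j\rho(z_j)^2\lesssim N^3. \label{trace}
\end{equation}

Cover the disc by a grid of $O(N)$ squares $Q$ of side $N^{-1/2}$, and let $m_Q$
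be the number of vortices in $Q$. If $m_Q\ge8$, divide $Q$ into
$\lfloor\sqrt{m_Q/2}\rfloor^2$ equal squares. At least $m_Q/2$ vortices then
share a small square with another vortex, so $Q$ contributes
$\gtrsim N^2m_Q^3$ to Eq.~(\ref{trace}). It follows that
$\sum_Qm_Q^3\lesssim N$. The densities equal to $Nm_Q/N_*$ on $Q$ are therefore
bounded in $L^3$. Consequently, any weak limit of
$N_*^{-1}\sum_j\delta_{z_j}$ has a density $\varrho\in L^3$. Its mass is
$m_0=\gamma/(\sqrt\omega-\sqrt a)^2$.

Multiply Eq.~(\ref{eq}) by $X(z_j)$, with $X$ smooth, then sum over $j$ and
symmetrize. The resulting kernel is bounded and is continuous off the diagonal,
which has limit measure zero. We may thus pass to the limit:
\begin{equation}
\int X\tilde W\varrho\,dA=\frac12\iint\frac{X(z)-X(w)}{z-w}\,
\varrho(z)\varrho(w)\,dA(z)\,dA(w). \label{weak}
\end{equation}
So $U(z)=\tilde W(z)-\int\varrho(w)(z-w)^{-1}dA(w)$ vanishes almost everywhere on
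$\Omega=\{\varrho>0\}$. By the Calder\'on--Zygmund theorem, the first derivatives
of $U$ are locally in $L^3$, and $\bar\partial U=\pi(\tilde\rho-\varrho)$. The
gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence
$\varrho=\tilde\rho\,\mathbf 1_\Omega$. In particular, $\Omega$ lies in the unit
disc up to a null set, and $m_0\le1$. This is the first claim.

The choice $X=z$ in Eq.~(\ref{weak}) gives
$\int_\Omega\tilde g\tilde\rho\,dA=m_0^2/2$. On the unit disc, $\tilde g$ maps
$\tilde\rho\,dA$ to Lebesgue measure on $[0,1]$. So among sets of
$\tilde\rho$-mass $m_0$, this integral has minimum $m_0^2/2$, attained only by
the disc $\{|z|<1,\ \tilde g<m_0\}$. This identifies $\Omega$. Returning to the
variable $x$ gives the stated limit. $\blacksquare$

\section{Conclusions and Future Challenges}
\label{sec:conc}

Equilibria of the vortex model exist up to $N=2N_*+1$, but stable ones end at
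$N_*$ plus a term of exact order $M$. The estimate is uniform in the parameters
and covers configurations of every shape. In the mean-field scaling, the radial
density of Ref.~\cite{kkc} is the only limit of spectrally stable equilibria.

Several questions remain. We have not computed $\kappa$ or $C$, and we do not
know whether the maximal excess divided by $M$ converges. For spectral stability
alone, Theorem~\ref{thm:limit} bounds the excess by $o(N_*)$ at fixed $a$ and
$\omega$; whether the bound $O(M)$ holds in that sense too is open. Finally, our
results concern the particle model~(\ref{bec}). It would be interesting to find
their counterparts for the density-weighted interaction of Ref.~\cite{xkk} and
for the Gross-Pitaevskii equation.

\appendix
\section{Excess in a cell with no deficient neighbor}

We prove Lemma~\ref{lem:fine}. The identity~(\ref{loop}) below is a localized,
zero-temperature version of the loop equation used to study fluctuations of
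Coulomb gases~\cite{bbny,ls}.

We work in the coordinates of cell $i$, with $n=n_i$ and
$\Lambda=\sqrt{n\log n}$. Constants may depend on $K$. Fix a smooth cutoff
$0\le\chi\le1$, equal to one on $B_3$ and supported in $B_4$, and put
$\sigma'=\chi\sigma$. On $B_4$ we have $\sum_l\chi_l^2=1$, where $l$ runs over
the neighbors of $i$. The norms $\|\cdot\|_\eta$ of neighboring cells are
equivalent. Lemma~\ref{lem:crude} therefore gives
\begin{equation}
\Bigl|\int u\,d\sigma'\Bigr|\lesssim\Lambda\|u\|_\eta\qquad(u\in H^2).
\label{dual}
\end{equation}
In particular, $|\int u\,d\sigma'|\lesssim\Lambda\|u\|_{C^2(B_5)}$. By the Riesz
representation theorem,
$\int u\,d\sigma'=\sum_{|\alpha|\le2}\int u_\alpha\,\nabla^\alpha u\,dA$, where
\begin{equation}
\|u_\alpha\|_2\lesssim\Lambda\quad(|\alpha|\le1),\qquad
\|u_\alpha\|_2\lesssim\eta\Lambda\quad(|\alpha|=2). \label{riesz}
\end{equation}

\emph{Step 1: a quadratic term.} For smooth complex $X$ supported in $B_2$, we
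claim that
\begin{equation}
\mathcal Q(X):=\iint_{z\ne w}\frac{X(z)-X(w)}{z-w}\,d\sigma'(z)\,d\sigma'(w)
\quad\text{satisfies}\quad
|\mathcal Q(X)|\lesssim\|X\|_{C^4}\,n^{5/4}\log n . \label{Q}
\end{equation}
Normalize $\|X\|_{C^4}=1$ and put $s=n^{-3/8}$. Using a smooth cutoff in
$(z-w)/s$, split the kernel into a near part, supported in $|z-w|\le s$, and a
far part, supported in $|z-w|\ge s/2$. The near part is bounded, so by
Eq.~(\ref{loc2}) it contributes $O(n(1+ns^2))=O(n^{5/4})$.

Multiply the far part by cutoffs in $z$ and in $w$ that equal one on $B_4$ and
are supported in $B_5$. This does not change its integral. Its derivatives of
total order $p\le4$ are $O(|z-w|^{-p})$ and are supported in
$s/2\le|z-w|\le10$. By Schur's test, they define operators on $L^2$ with norms
$O(\log n)$ for $p\le2$ and $O(s^{2-p})$ for $p=3,4$. Inserting the
representation~(\ref{riesz}) in both variables bounds the far contribution by
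\[
C\Lambda^2\bigl(\log n+\eta/s+\eta^2/s^2\bigr)\lesssim n^{5/4}\log n .
\]
This proves Eq.~(\ref{Q}).

\emph{Step 2: the local force balance.} Define
\[
H(z)=W(z)-\int\frac{\chi(w)\rho(w)}{z-w}\,dA(w)-\int\frac{1-\chi(w)}{z-w}\,d\mu(w).
\]
Since $\bar\partial W=\pi\rho$, this function is holomorphic in $B_3$. On
$B_{5/2}$ we have $|H'''|\lesssim n$. For the first two terms this follows from
Eq.~(\ref{loc1}). For the last it follows from
$\sum_{|z_k|\ge3}|z_k|^{-4}\lesssim n$, a consequence of Eq.~(\ref{loc2}). So on
$B_{5/2}$, $H$ is a quadratic polynomial plus a holomorphic function of size
$O(n)$. By Cauchy's estimates and the equivalence of norms on quadratic
polynomials,
\begin{equation}
A:=\|H\|_{C^4(B_2)}\lesssim n+\|H\|_{L^2(B_{3/2})}. \label{A}
\end{equation}

For $z_j\in B_3$, Eq.~(\ref{eq}) reads
$H(z_j)=\int_{w\ne z_j}(z_j-w)^{-1}d\sigma'(w)$. Multiply by $X(z_j)$, with $X$
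as in Step 1, and sum over $j$. On the support of $X$ we have
$\mu=\rho\,dA+\sigma'$, so
\begin{equation}
\int XH\rho\,dA+\int XH\,d\sigma'=\int T(X\rho)\,d\sigma'+\frac12\mathcal Q(X),
\qquad Tu(w)=\int\frac{u(z)}{z-w}\,dA(z). \label{loop}
\end{equation}

\emph{Step 3: the field $H$ is small.} Take $X=\theta\bar H$, where $\theta\ge0$
is a fixed cutoff, equal to one on $B_{3/2}$ and supported in $B_2$. Then
$\|X\|_{C^4}\lesssim A$, $\|XH\|_{C^2}\lesssim A^2$ and
$\|T(X\rho)\|_{C^2}\lesssim nA$. Equations~(\ref{dual}) and
(\ref{Q})--(\ref{loop}) give
\[
n\|H\|_{L^2(B_{3/2})}^2\lesssim\Lambda A^2+\Lambda nA+An^{5/4}\log n
\lesssim\Lambda\bigl(n^2+\|H\|_{L^2(B_{3/2})}^2\bigr).
\]
If $n_0$ is large, then $\Lambda/n$ is small and the last term can be absorbed
on the left. Since $H$ is holomorphic, we conclude that
$\|H\|_{C^2(B_1)}\lesssim\sqrt{n\Lambda}$.

\emph{Step 4: the excess.} Take $X=\bar\partial(\chi_i^2)/\rho$. It is supported
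in $B_1$, and $\|X\|_{C^4}\lesssim1/n$. The first term of Eq.~(\ref{loop})
vanishes because $H$ is holomorphic. Also $T(X\rho)=-\pi\chi_i^2$, so the first
term on the right equals $-\pi e_i$. Therefore
\[
\pi|e_i|\le\Bigl|\int XH\,d\sigma'\Bigr|+\frac12|\mathcal Q(X)|
\lesssim\frac{\Lambda\sqrt{n\Lambda}}n+n^{1/4}\log n\lesssim n^{1/4}\log n .
\qquad\blacksquare
\]

\begin{thebibliography}{99}
\bibitem{havelock} T.~H. Havelock, Phil. Mag. \textbf{11}, 617 (1931).
\bibitem{ziff} L.~J. Campbell and R.~M. Ziff, Phys. Rev. B \textbf{20}, 1886 (1979).
\bibitem{freilich} D.~V. Freilich et al., Science \textbf{329}, 1182 (2010).
\bibitem{navarro} R. Navarro et al., Phys. Rev. Lett. \textbf{110}, 225301 (2013).
\bibitem{kkc} T. Kolokolnikov, P.~G. Kevrekidis and R. Carretero-Gonz\'alez,
\emph{A tale of two distributions: from few to many vortices in
quasi-two-dimensional Bose-Einstein condensates}, arXiv:1401.4138.
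\bibitem{kilin} A.~A. Kilin and E.~M. Artemova, \emph{Stability of regular vortex
polygons in Bose-Einstein condensate}, Izv. IMI UdGU \textbf{56}, 20 (2020).
\bibitem{artemova} E.~M. Artemova and A.~A. Kilin, \emph{Nonlinear stability of
regular vortex polygons in a Bose-Einstein condensate}, Phys. Fluids \textbf{33} (2021).
\bibitem{ckz} Y. Chen, T. Kolokolnikov and D. Zhirov, Proc. R. Soc. A
\textbf{469}, 20130085 (2013).
\bibitem{xkk} S. Xie, P.~G. Kevrekidis and T. Kolokolnikov, \emph{Multi-vortex
crystal lattices in Bose-Einstein condensates with a rotating trap}, arXiv:1708.04336.
\bibitem{gah} C. Garc\'ia-Azpeitia and T. Hudson, \emph{Curve-supported
concentrations of vortices and screw dislocations subject to confinement},
arXiv:2611.03866.
\bibitem{saff} E.~B. Saff and V. Totik, \emph{Logarithmic Potentials with
External Fields} (Springer, 1997).
\bibitem{hm} H. Hedenmalm and N. Makarov, \emph{Coulomb gas ensembles and
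Laplacian growth}, arXiv:1106.2971.
\bibitem{aoc} Y. Ameur and J. Ortega-Cerd\`a, J. Funct. Anal. \textbf{263}, 1825 (2012).
\bibitem{rns} S. Rota Nodari and S. Serfaty, \emph{Renormalized energy
equidistribution and local charge balance in 2D Coulomb systems}, Int. Math. Res.
Not. (2015).
\bibitem{lry} E.~H. Lieb, N. Rougerie and J. Yngvason, \emph{Local
incompressibility estimates for the Laughlin phase}, arXiv:1701.09064.
\bibitem{roberts} G.~E. Roberts, Nonlinearity \textbf{12}, 757 (1999).
\bibitem{gpsy} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Duke Math. J.
\textbf{170}, 2957 (2021).
\bibitem{bbny} R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, \emph{Local
density for two-dimensional one-component plasma}, arXiv:1510.02074.
\bibitem{ls} T. Lebl\'e and S. Serfaty, Geom. Funct. Anal. \textbf{28}, 443 (2018).
\end{thebibliography}

\end{document}
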